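\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The Satisfiability Threshold for Random Uniquely Extendible Constraints of Every Arity and Domain Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Connamacher and Molloy that, for all $k\ge3$ and $d\ge2$, random $(k,d)$-UE-CSP has the same satisfiability threshold as random $k$-XOR-SAT. More precisely, a random instance is asymptotically almost surely satisfiable if and only if its 2-core has at most as many clauses as variables, and a satisfiable instance with $n$ variables and $m$ clauses has $(1+o(1))d^{n-m}$ solutions. This holds for every $m$, including values inside the critical window, and the domain size may grow with $n$ at any rate. The constraints may even be chosen by an adversary, provided that the values in each position of each constraint are then renamed at random. The proof is not computer-aided.
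\end{abstract}

\section{Introduction}

A central problem about any random constraint satisfaction problem (CSP) is to locate its satisfiability threshold: a constant $c^*$ such that an instance with $n$ variables and $cn$ clauses is a.a.s.\footnote{{\em Asymptotically almost surely}, that is, with probability tending to 1 as $n\to\infty$.} satisfiable for $c<c^*$ and a.a.s.\ unsatisfiable for $c>c^*$. For $k$-SAT, Ding, Sly and Sun~\cite{dss} located the threshold for large $k$, and Carenini~\cite{car} recently proved that it exists for all $k\ge3$. For $k$-XOR-SAT the threshold has a simple description. It is the density $c_k^*$ at which the 2-core of the instance has equally many clauses and variables~\cite{dm,dgmm,ps}.

Connamacher and Molloy~\cite{cm} proposed that this description has nothing to do with linear algebra. They introduced $(k,d)$-UE-CSP, in which the domain has size $d$ and each constraint is {\em uniquely extendible}: any values for $k-1$ of its $k$ variables can be completed in exactly one way. The problem is NP-complete for $k=3$ and $d\ge4$~\cite{con}, and random instances with linearly many clauses have exponential resolution complexity~\cite{cm}. The main theorem of~\cite{cm}, whose proof uses interval arithmetic, is that the threshold for $(k,d)=(3,4)$ is $c_3^*=.917935\ldots$. Connamacher and Molloy conjectured that the threshold is $c_k^*$ for every $k$ and $d$.\footnote{They include $k=2$, which is elementary. For every $d$, an instance is then a.a.s.\ unsatisfiable if $c>\frac12$, by the first moment bound on the 2-core. If $c<\frac12$, its graph is a forest, and so it is satisfiable, with probability bounded away from 0.}

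Several related results are known. Goerdt and Falke~\cite{gf} treated equations modulo 3 for $k\ge15$, and obtained a similar result for $(k,4)$-UE-CSP. Ayre, Coja-Oghlan, Gao and M\"uller~\cite{acgm} proved that $c_k^*$ is the threshold for linear equations over every finite field. This covers $d\le3$, where all uniquely extendible constraints are linear. Gao and Morrison~\cite{gm1} obtained the same threshold for families of commutative constraints satisfying a reducibility or symmetry condition, by showing that these are equations over a single abelian group. They record the conjecture itself as open. They have since studied equations over finite commutative rings~\cite{gm2}. To our knowledge, no case of the conjecture with $k\ge3$ and $d\ge5$ has been proved.

We prove all cases. Let $U^{(k,d)}_{n,m}$ be a uniformly random instance of $(k,d)$-UE-CSP with $n$ variables and $m$ clauses. A formula for $c_k^*$ is given in Subsection~\ref{sec:cstar}.

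\begin{theorem}\label{mt}
Let $k\ge3$ and $d\ge2$. Then $U^{(k,d)}_{n,m=cn}$ is a.a.s.\ satisfiable for $c<c_k^*$, and a.a.s.\ unsatisfiable for $c>c_k^*$.
\end{theorem}

This follows from a sharper statement about a wider class of models. In a {\em scrambled instance}, the clauses are random, an adversary who sees them places any uniquely extendible constraint on each clause, and then an independent uniformly random permutation of the domain is applied to each position of each constraint. Uniformly random constraints are a special case.

\begin{theorem}\label{sharp}
Fix $k\ge3$, and let $d=d(n)\ge2$ and $m=m(n)$ be arbitrary. Let $F$ be a scrambled instance with $n$ variables, $m$ clauses and domain size $d$. For every $\eps>0$, the following hold a.a.s.
\begin{enumerate}
\item[(a)] $F$ is satisfiable if and only if its 2-core has at most as many clauses as variables.
\item[(b)] If $F$ is satisfiable, then its number of solutions lies between $(1-\eps)d^{n-m}$ and $(1+\eps)d^{n-m}$.
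\end{enumerate}
\end{theorem}

In particular, the probability that $F$ is satisfiable differs from the corresponding probability for $k$-XOR-SAT by $o(1)$, uniformly in $m$ and $d$. For $d=2$ we deduce Theorem~\ref{sharp} from a theorem of Pittel and Sorkin~\cite{ps}. Our contribution is the range $d\ge3$.

Like the proofs in~\cite{dm,cm,gf}, ours applies the second moment method to the 2-core. Those proofs average over both the hypergraph and the constraints. For large $d$ that average is exponentially too large, because of rare hypergraphs with a dense part (see the remark in Subsection~\ref{sec:moments}). We therefore average only over the constraints, and estimate the result for a typical hypergraph. Pairs of assignments with a large overlap contribute a sum of integer powers of $d-1$. We replace $d-1$ by a smaller number that depends only on the overlap, and show that the new sum is a.a.s.\ less than~1. Every exponent is then negative, so the original sum is smaller still. This removes $d$ from the hardest part of the calculation, and the inequalities that remain can be checked by hand.

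\section{Uniquely Extendible Constraints}

Throughout, $k\ge3$ is fixed, the domain is $[d]=\{1,\ldots,d\}$, and
\[q=d-1.\]
A {\em clause} is an ordered $k$-tuple of variables; its $k$ positions are called {\em places}. A {\em constraint} is a subset of $[d]^k$, whose members are the permitted tuples. The variables and clauses of an instance form its {\em hypergraph}. The {\em degree} of a variable is the number of places that it occupies. The {\em 2-core} is what remains after repeatedly deleting a variable of degree at most 1, together with its clause if it has one.

\begin{definition}
A constraint is {\em uniquely extendible} if every choice of values for any $k-1$ places extends to exactly one permitted tuple. A random uniquely extendible constraint is {\em scrambled} if its distribution is unchanged when any permutation of $[d]$ is applied to any one place.
\end{definition}

We use only one fact about scrambled constraints. For uniformly random constraints, this calculation appears in~\cite{cm} for $(k,d)=(3,4)$, and in~\cite{gf} more generally. Set
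\[w_j=1+q(-1/q)^j .\]
Thus $w_0=d$, $w_1=0$, and $0\le w_j\le d/q$ for $j\ge2$.

\begin{lemma}\label{pair}
A scrambled constraint permits a given tuple with probability $1/d$. It permits two given tuples that differ in exactly $j$ places with probability $w_j/d^2$.
\end{lemma}

\begin{proof}
Exactly $d^{k-1}$ tuples are permitted, and by symmetry all tuples are equally likely to be. Again by symmetry, the probability $p_J$ that two tuples are both permitted depends only on the set $J$ of places where they differ. Take a place $i\notin J$, and let the second tuple run through all $d$ values in that place. Exactly one of the resulting tuples is permitted, so $p_J+qp_{J\cup\{i\}}=1/d$. Since $p_\emptyset=1/d$ and $w_j+qw_{j+1}=d$, the lemma follows by induction.
\end{proof}

\section{The Random Model}\label{sec:model}

Let $H=H_{n,m}$ be the hypergraph on $n$ variables whose $m$ clauses are independent, uniformly random $k$-tuples of distinct variables. Formally, a {\em scrambled instance} has hypergraph $H$, and its constraints are independent and scrambled conditionally on $H$. Their distributions may depend on $H$ and on the clause.

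In $U^{(k,d)}_{n,m}$, as defined in~\cite{cm}, no two clauses have the same set of variables. When $m=O(n)$, this holds in $H$ with probability $1-O(n^{2-k})$, so we may ignore the distinction.

We write $N$ and $M$ for the numbers of variables and clauses in the 2-core, and $N_j$ for the number of its variables that have degree $j$ in the 2-core. We set
\[\Delta=N-M,\qquad L=kM .\]
Each deletion removes one variable and at most one clause, so $\Delta\le n-m$.

Given degrees $\delta_1,\ldots,\delta_N\ge2$ with sum $L$, a {\em random configuration} $G$ is obtained by making $\delta_i$ copies of variable $i$ and matching the copies to the $L$ places of $M$ clauses uniformly at random. Condition on the variables, the clause labels and the degrees of the 2-core of $H$. Replacing the 2-core by any other hypergraph with these data gives an equally likely outcome, whose 2-core is the replacement. So the 2-core is distributed as $G$ conditioned on the event that no clause repeats a variable. When $\sum_i2^{\delta_i}=O(N)$, a standard application of the method of moments shows that this event has probability bounded away from 0 (compare \cite{cm,ps}). For such degrees, whatever holds a.a.s.\ for $G$ holds a.a.s.\ for the 2-core.

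\section{The Satisfiability Threshold for $(k,d)$-UE-CSP}

In this section we define $c_k^*$ and reduce Theorems~\ref{mt} and~\ref{sharp} to a few estimates. These are proved in Section~\ref{sec:details} and in the appendix.

\subsection{Determining $c_k^*$}\label{sec:cstar}

Let $g(t)=\rme^t-1-t$. A Poisson variable with parameter $t$, conditioned to be at least 2, is stochastically increasing in $t$. Its mean $t+t^2/g(t)$ increases strictly from 2 to $\infty$.

\begin{definition}
Let $\lambda$ be the positive solution of $\lambda+\lambda^2/g(\lambda)=k$, and let
\[c_k^*=\frac{\lambda}{k(1-\rme^{-\lambda})^{k-1}} .\]
Let $X$ take the value $j\ge2$ with probability $\pi_j=\lambda^j/(j!\,g(\lambda))$, so that $\ex X=k$. Let $D(u)=\ex\,u^X=g(\lambda u)/g(\lambda)$.
\end{definition}

We use the following known description of the 2-core. It is usually stated for $m=cn$, and extends to $m/n\to c$ because the 2-core only grows when clauses are added.

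\begin{lemma}[\cite{mol,cw}; see also \cite{am}]\label{core}
Let $f(t)=t/(k(1-\rme^{-t})^{k-1})$. Suppose that $m/n\to c$, where $\min_{t>0}f(t)<c<\infty$, and let $t$ be the largest solution of $f(t)=c$. Then, in probability,
\[\frac Nn\to\rme^{-t}g(t),\qquad \frac{kM}{N}\to t+\frac{t^2}{g(t)},\qquad \frac{N_j}{N}\to\frac{t^j}{j!\,g(t)}\quad\text{for each } j\ge2 .\]
\end{lemma}

We have $f'(t)>0$ exactly when $(\rme^t-1)/t>k-1$. This holds for all $t\ge\lambda$. Indeed, $u=(\rme^\lambda-1)/\lambda$ satisfies $u^2>\rme^\lambda=1+\lambda u$, and so $u+1>\lambda u/(u-1)=k$. Hence $c=c_k^*$ corresponds to $t=\lambda$, and the limit of $M/N$ in Lemma~\ref{core} is below 1 for $c<c_k^*$ and above 1 for $c>c_k^*$.

We call a sequence of degree sequences {\em critical} if all degrees are at least 2, $N\to\infty$, and
\begin{equation}\label{crit}
\sum_{j\ge2}2^j\left|\frac{N_j}{N}-\pi_j\right|\to0 .
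\end{equation}
This implies that $M/N\to1$, and that $D_N(u)=\frac1N\sum_iu^{\delta_i}$ tends to $D(u)$ uniformly on $[0,2]$.

\begin{lemma}\label{atcrit}
If $m/n\to c_k^*$, then the 2-core of $H$ satisfies (\ref{crit}) in probability, and $|\Delta|\to\infty$ in probability.
\end{lemma}

\begin{proof}
Each term of (\ref{crit}) tends to 0 by Lemma~\ref{core}. The degrees in $H$ are distributed as $\Bin(m,k/n)$, so $\ex\sum_j3^jN_j=O(n)$. Thus $\ex\sum_{j>J}2^jN_j=O((2/3)^Jn)$, and the first statement follows.

For the second, let $\ell=\lfloor n^{1/3}\rfloor$ and expose the first $m-\ell$ clauses. Let $V_0$ be the set of variables that they miss, and let $V_1$ be the set of variables in their 2-core. Both sets a.a.s.\ have size $\Omega(n)$. Call one of the last $\ell$ clauses {\em special} if it lies inside $V_0$ or inside $V_1$. Expose which clauses are special, and expose all the other clauses. Let $\Delta'$ be the value of $\Delta$ for the hypergraph without the special clauses.

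A.a.s.\ there are $\Omega(\ell)$ special clauses. Conditionally on what has been exposed, the number $Q$ of them inside $V_1$ is binomial, with success probability bounded away from 0 and 1. Hence $|\Delta'-Q|\to\infty$ in probability. The last $\ell$ clauses are a.a.s.\ pairwise disjoint. In that case a special clause inside $V_0$ does not affect the 2-core, while one inside $V_1$ adds one clause and no variables to it. So a.a.s.\ $\Delta=\Delta'-Q$.
\end{proof}

\subsection{The First and Second Moment Arguments}\label{sec:moments}

Let $Z$ be the number of solutions. For a set $A$ of variables and a clause $e$, let $j(e,A)$ be the number of places of $e$ occupied by variables outside $A$. There are $d^nq^{n-|A|}$ ordered pairs of assignments that agree exactly on $A$. So Lemma~\ref{pair} gives
\begin{equation}\label{moments}
\ex(Z\mid H)=d^{n-m},\qquad
\frac{\ex(Z^2\mid H)}{\ex(Z\mid H)^2}=R(H):=d^{-n}\sum_Aq^{n-|A|}\prod_ew_{j(e,A)} .
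\end{equation}
We use the same formula to define $R$ for configurations. Markov's inequality, applied to the 2-core, and Chebyshev's inequality give
\begin{equation}\label{cheb}
\pr(Z>0\mid H)\le d^{\Delta},\qquad
\pr\left(|Zd^{m-n}-1|>\eps\mid H\right)\le\frac{R(H)-1}{\eps^2}.
\end{equation}

The next proof extends the count of critical row sets in~\cite{ps} to every $d$. It is a form of the MacWilliams identity.

\begin{lemma}\label{mono}
$R(H)\ge1$, and adding a clause never decreases $R(H)$. Moreover, $R$ takes the same value on $H$ as on its 2-core, and $R(H)\ge d^{-\Delta}$.
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_n$ be independent, each equal to 1 with probability $1/d$ and to $-1/q$ otherwise. Then $\ex\,\xi_i^j=w_j/d$, so
\begin{equation}\label{dual}
R(H)=\ex\prod_e\Bigl(1+q\prod_{i\in e}\xi_i\Bigr)=\sum_{\mathcal E}q^{|\mathcal E|}\prod_i\frac{w_{\deg_{\mathcal E}(i)}}{d},
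\end{equation}
where $\mathcal E$ ranges over all sets of clauses. Every term is nonnegative, and $\mathcal E=\emptyset$ contributes 1. Since $w_1=0$, a term vanishes unless $\mathcal E$ lies in the 2-core. Finally, in the definition of $R$ for the 2-core, the set of all $N$ variables contributes $d^{M-N}$.
\end{proof}

Most of our work goes into the following lemma.

\begin{lemma}\label{main}
Let $G$ be a random configuration with critical degrees and with $\Delta\to+\infty$. For every sequence of domain sizes $d\ge3$, $R(G)\to1$ in probability.
\end{lemma}

\noindent{\bf Remark:} The convergence does not hold in mean. Let $A$ be the set of variables of degree more than $k$. With probability at least $2^{-L}$, their copies occupy an initial segment of the places. Then $A$ contains $|A|+\Omega(N)$ clauses, so $R(G)\ge d^{\Omega(N)}$ by Lemma~\ref{mono}. Thus $\ex R(G)$ is exponentially large for every sufficiently large fixed $d$.

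\begin{proof}[Proof of Theorems~\ref{mt} and~\ref{sharp}]
Take $\eps<1$. By passing to subsequences, we may assume that $m/n\to c\in[0,\infty]$, and that either $d=2$ for all $n$ or $d\ge3$ for all $n$. If $c>c_k^*$, then a.a.s.\ $\Delta\le-\Omega(n)$, by Lemma~\ref{core} or because $\Delta\le n-m$. So a.a.s.\ $Z=0$ by (\ref{cheb}).

Suppose that $c=c_k^*$. By Lemma~\ref{atcrit}, there is a sequence $\omega\to\infty$ such that a.a.s.\ $|\Delta|\ge\omega$. By (\ref{cheb}), it is enough to show that for every $\eta>0$,
\begin{equation}\label{goal}
\pr(\Delta\ge0\text{ and }R(H)>1+\eta)\to0 .
\end{equation}
For $d\ge3$, condition on the degrees of the 2-core. Lemma~\ref{main} holds for every critical sequence with $\Delta\ge\omega$, so Lemmas~\ref{atcrit} and~\ref{mono} and Section~\ref{sec:model} give (\ref{goal}).

For $d=2$, the constraints are parity equations with independent uniform right-hand sides. By (\ref{dual}), $R(H)=2^{m-\mathrm{rank}}=1/\pr(Z>0\mid H)$. Given $N$ and $M$, the matrix of the 2-core is a uniformly random 0--1 matrix with row sums $k$ and column sums at least~2. Pittel and Sorkin~\cite[Theorem 2]{ps} proved that such a system is a.a.s.\ satisfiable if $k\ge3$, $\liminf M/N>2/k$ and $N-M\to\infty$. This gives (\ref{goal}).

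Finally, suppose that $c<c_k^*$. At every fixed density slightly below $c_k^*$, a.a.s.\ $\Delta>0$. So we can choose $m'\ge m$, with $m'/n\to c_k^*$ sufficiently slowly, such that $H_{n,m'}$ a.a.s.\ has $\Delta>0$. Let $H$ consist of the first $m$ clauses of $H_{n,m'}$. By Lemma~\ref{mono} and (\ref{goal}), $R(H)\le R(H_{n,m'})\to1$ in probability. Hence a.a.s.\ $H$ has $\Delta\ge0$ by Lemma~\ref{mono}, and $|Zd^{m-n}-1|\le\eps$ by (\ref{cheb}).

This proves Theorem~\ref{sharp}, and the first and last cases give Theorem~\ref{mt}.
\end{proof}

For the rest of the paper we work under the hypotheses of Lemma~\ref{main}. The {\em degree} $\deg A$ of a set of variables is the sum of the degrees of its members. Write $R(G)=\sum_{s=0}^LR_s$, where $R_s$ collects the terms with $\deg A=s$. With each $s$ we associate
\[r=\frac sL,\qquad z=\frac{1-r}{r},\qquad Y=dr-1,\qquad y=\frac Yq=\frac{q-z}{q(1+z)},\]
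where $z=\infty$ if $s=0$. For two independent uniform assignments, the expected value of $s$ is
\[\mu=L/d ,\]
which corresponds to $Y=0$. The number that will replace $q$ is $x(z)$, where $x(z)=9z/2$ if $k=3$, and for $k\ge4$
\begin{equation}\label{xdef}
x(z)=\begin{cases}3kz/2&\text{if } z\le2/k,\\ 3&\text{if }2/k\le z\le1/2,\\ 1+4z&\text{if }z\ge1/2.\end{cases}
\end{equation}
We divide the sum using four lemmas.

\begin{lemma}\label{large}
For every $\eps>0$, the sum of $R_s$ over all $s$ with $r\ge\eps$ and $x(z)\le q$ tends to 0 in probability.
\end{lemma}

\begin{lemma}\label{central}
Suppose that $\mu\to\infty$. For every $B\ge1$ there is an $\eta>0$ such that the sum of $\ex R_s$ over all $s$ with $|Y|\le\min(B,\eta q)$ is at most $1+o(1)$.
\end{lemma}

\begin{lemma}\label{middle}
Suppose that $d$ is constant. For every $\eps>0$, the sum of $\ex R_s$ over all $s$ with $x(z)>q$ and $|Y|\ge\eps$ is $o(1)$.
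\end{lemma}

Call a random variable {\em tame} if it is at most $R'+R''$, where $R',R''\ge0$, $\ex R'\le1+o(1)$, and $R''\to0$ in probability.

\begin{lemma}\label{small}
Suppose that $d\to\infty$, and that either $\mu\to\infty$ or $\mu=O(1)$. There is an $\eps_0>0$ such that the sum of $R_s$ over all $s$ with $r\le\eps_0$ is tame.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{main}]
By passing to subsequences, we may assume that either $d$ is constant or the hypotheses of Lemma~\ref{small} hold. In the first case, $x(z)\le q$ keeps $r$ bounded away from 0, so Lemmas~\ref{large}, \ref{central} and~\ref{middle} cover every $s$. In the second case, eventually $x(z)\le q$ for all $r\ge\eps_0$, so Lemmas~\ref{large} and~\ref{small} cover every $s$. Either way, $R(G)$ is tame, and so $1\le R(G)\le R'+R''$. This gives $\ex(1-R')^+\to0$, and therefore $\ex(R'-1)^+=\ex R'-1+\ex(1-R')^+\to0$.
\end{proof}

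\section{Further Details}\label{sec:details}

We start with two generating function bounds of a standard type~\cite{gal,gf,ps}. We always write $T$ for the complement of $A$. Let $u_0,\ldots,u_k\ge0$, and let $K(v)=\sum_j\binom kju_jv^j$. Fix a set $A$ of degree $s$, where $0<s<L$. It occupies a uniformly random set of $s$ places. By Stirling's formula, $\binom Lsr^s(1-r)^{L-s}\ge1/\kappa_s$, where $\kappa_s=3\sqrt{1+\min(s,L-s)}$. So for every $v>0$,
\begin{equation}\label{E1}
\ex\prod_eu_{j(e,A)}=\frac{[v^{L-s}]K(v)^M}{\binom Ls}\le\kappa_s\left(\frac zv\right)^{L-s}\left(\frac{K(v)}{(1+z)^k}\right)^M .
\end{equation}
For $a,b,x>0$, the inequality of arithmetic and geometric means gives
\[a^sb^{L-s}\sum_{\deg A=s}x^{|T|}\le\prod_i(a^{\delta_i}+xb^{\delta_i})\le(D_N(a)+xD_N(b))^N .\]
Taking $v=az/b$, we obtain
\begin{equation}\label{E2}
\ex\sum_{\deg A=s}x^{|T|}\prod_eu_{j(e,A)}\le\kappa_s\,(D_N(a)+xD_N(b))^N\left(\frac{K(az/b)}{(a+az)^k}\right)^M .
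\end{equation}

Let $W_s$ be the left side of (\ref{E1}) for $u_j=w_j$. In this case $K(v)=(1+v)^k+q(1-v/q)^k$. Let $\mathcal A$ be a random set that contains each variable independently with probability $1/d$. Taking $v=z$ in (\ref{E1}) gives
\begin{equation}\label{E3}
\ex R_s=\pr(\deg\mathcal A=s)\,W_s,\qquad W_s\le\kappa_s(1+qy^k)^M .
\end{equation}
This also holds for $s=0$, where $y=-1/q$ and $W_0=w_k^M$.

\subsection{Large overlaps}

Borrowing a term from coding theory~\cite{di}, we call $T$ a {\em stopping set} if no clause has exactly one place occupied by $T$. The {\em surplus} $\sur(T)$ of any set $T$ is $|T|$ minus the number of clauses that meet $T$. Let
\[S_s(x)=\sum_Tx^{\sur(T)},\]
summed over the stopping sets of degree $L-s$. Since $w_0=d$, $w_1=0$ and $w_j\le d/q$ for $j\ge2$,
\begin{equation}\label{RS}
R_s\le d^{-\Delta}S_s(q).
\end{equation}
Note that $\ex S_s(x)$ is the left side of (\ref{E2}) for
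\begin{equation}\label{Kx}
K(v)=1+\frac{(1+v)^k-1-kv}{x}.
\end{equation}

The following observation lets us discard the rare dense hypergraphs. It plays the role that expurgation plays in the theory of random codes~\cite{gal}.

\begin{observation}\label{obs}
If $1<x\le q$ and $\sum_ix^{n_i}<1$, then every $n_i$ is negative, and so $\sum_iq^{n_i}\le\sum_ix^{n_i}$.
\end{observation}

The next lemma does not involve $d$.

\begin{lemma}\label{stop}
(a) There is an $\eps_1>0$ such that, for large $N$, $\ex S_s(1)\le\kappa_s\rme^{-(L-s)/(4k)}$ whenever $r\ge1-\eps_1$.

(b) For every $\eps>0$ there is a $\gamma>0$ such that, for large $N$, $\ex S_s(x(z))\le\rme^{-\gamma N}$ whenever $\eps\le r\le1-\eps$.
\end{lemma}

\begin{proof}
Part (b) is proved in the appendix. Part (a) is trivial for $s=L$. For $s<L$, apply (\ref{E2}) with $x=a=1$ and $b=\sqrt{(k-1)z}$. Lemma~\ref{Dfacts} in the appendix gives $\pi_2<\frac12$, so $D_N(b)\le b^2/2+b^3$ for $b\le1$ and large $N$. Also $K(z/b)=1+kz/2+O(z^{3/2})$. Hence
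\begin{align*}
\ln\frac{\ex S_s(1)}{\kappa_s}&\le\frac{(k-1)z}{2}N-\frac{kz}{2}M+O(Nz^{3/2})\\
&=Nz\left(-\frac12+o(1)+O(\sqrt z)\right).
\end{align*}
This is at most $-Nz/4$ if $\eps_1$ is small, and $Nz\ge(L-s)/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{large}]
We may assume that $\eps\le\eps_1$. Let $\omega=\lfloor\Delta/2\rfloor$, so that $\omega\to\infty$ and $\omega=o(N)$. By Lemma~\ref{stop} and Markov's inequality, the following hold a.a.s.
\begin{enumerate}
\item[(i)] At most $\omega$ stopping sets have degree at most $\eps L$, and each of them has degree less than $\omega$.
\item[(ii)] $S_s(x(z))\le\rme^{-\gamma N/2}$ for every $s$ with $\eps\le r\le1-\eps$.
\end{enumerate}
By (\ref{RS}) and (i), the range $r\ge1-\eps$ contributes at most $\omega d^{\omega-\Delta}=o(1)$. If $\eps\le r\le1-\eps$ and $1<x(z)\le q$, then $R_s\le\rme^{-\gamma N/2}$ by (\ref{RS}), (ii) and Observation~\ref{obs}.

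It remains to consider $s$ with $\eps\le r\le1-\eps$ and $x(z)\le1$. We claim that there is no stopping set $T$ of degree $L-s$, so that $R_s=0$. On the whole range in (ii), $x(z)$ is bounded away from 0 and $\infty$, so $x(z)^\omega=\rme^{o(N)}$. Thus $\sur(T)\le\omega$ would contradict (ii).

If $\sur(T)>\omega$, let $T'$ be a minimal subset of $T$ with surplus at least $\omega$. Deleting a variable lowers the surplus by at most 1, so $\sur(T')=\omega$. If some clause had exactly one place occupied by $T'$, then deleting that variable would not lower the surplus. So $T'$ is a stopping set. Since $\deg T'\ge|T'|\ge\omega$, (i) gives $\eps L<\deg T'\le(1-\eps)L$. Now $T'$ contradicts (ii).
\end{proof}

\subsection{The central terms}

\begin{proof}[Proof of Lemma~\ref{central}]
By (\ref{crit}), there is a constant $C\ge1$, independent of $d$, such that for $|\theta|\le\frac12$,
\[\ln\ex\,\rme^{\theta(\deg\mathcal A-\mu)}\le\frac1d\sum_i(\rme^{\theta\delta_i}-1-\theta\delta_i)\le C\theta^2\mu .\]
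Set $\eta=1/(8CB)$. Since $s-\mu=Y\mu$, the choice $\theta=Y/(2CB)$ gives
\[\pr(\deg\mathcal A=s)\le\rme^{-2\eta\mu Y^2}\qquad\text{for }|Y|\le B.\]
Since $M/q\le\mu$ and $|y|\le1$, we also have
\begin{equation}\label{edge}
(1+qy^k)^M\le\exp(Mq|y|^3)\le\exp(\mu Y^2|y|).
\end{equation}
So (\ref{E3}) gives $\ex R_s\le\kappa_s\rme^{-\eta\mu Y^2}$ throughout the range of the lemma. That range contains $O(\mu)$ values of $s$, each with $\kappa_s=O(\sqrt\mu)$. Hence the terms with $|Y|>\mu^{-2/5}$ sum to $o(1)$.

It now suffices to show that $W_s\le1+o(1)$ uniformly for $|Y|\le\mu^{-2/5}$. Let $I_1,\ldots,I_M$ be independent copies of a variable $I$ with
\[\pr(I=j)=\binom kjr^j(1-r)^{k-j}\frac{w_{k-j}}{1+qy^k}\qquad(0\le j\le k).\]
Then
\begin{equation}\label{tilt}
W_s=(1+qy^k)^M\,\frac{\pr(I_1+\cdots+I_M=s)}{\pr(\Bin(L,r)=s)} .
\end{equation}
The first factor is at most $1+o(1)$ by (\ref{edge}). The denominator is asymptotic to $(2\pi Lr(1-r))^{-1/2}$ by Stirling's formula.

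To bound the numerator, note that
\[\ex\,u^I=\frac{(1+r(u-1))^k+q(y+r(u-1))^k}{1+qy^k}.\]
As $k\ge3$, we have $q|y|^{k-2}\le|Y|=o(1)$. Differentiating gives $\ex I\sim kr$ and $\ex I(I-1)\sim k(k-1)r^2$. Since $r\le\frac12$, it follows that $\sigma^2:=\Var I\sim kr(1-r)$, and so $M\sigma^2\to\infty$.

The characteristic function $\phi$ of $I$ satisfies
\[|\phi(t)|^2=\ex\cos(t(I_1-I_2))=1-(1+O(t^2))\sigma^2t^2,\]
because $|I_1-I_2|\le k$. Since $q\ge2$, we have $w_{k-1},w_k\ge\frac34$, so $\pr(I=0)\pr(I=1)=\Omega(\sigma^2)$. Hence $|\phi(t)|\le\exp(-\Omega(\sigma^2t^2))$ on $[-\pi,\pi]$. None of the implied constants depends on $d$. Rescaling $t$ by $\sqrt{M\sigma^2}$ and using dominated convergence,
\[\pr(I_1+\cdots+I_M=s)\le\frac1{2\pi}\int_{-\pi}^\pi|\phi(t)|^M\,dt\sim\frac1{\sqrt{2\pi M\sigma^2}} .\]
So (\ref{tilt}) is at most $1+o(1)$.
\end{proof}

\subsection{Growing domains}

\begin{proof}[Proof of Lemma~\ref{small}]
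Let $e(A)$ be the number of clauses all of whose places are occupied by $A$. Then $\sur(T)=\Delta+e(A)-|A|$. As in (\ref{RS}), the term of $R(G)$ indexed by $A$ is therefore at most $q^{e(A)-|A|}$. For a fixed $A$ of degree $s$, any $j$ given clauses all lie inside $A$ with probability at most $r^{kj}$. So for $x\ge1$,
\begin{equation}\label{inside}
\ex\left(x^{e(A)}\mathbf 1_{e(A)\ge1}\right)\le(1+xr^k)^M-1 .
\end{equation}

Let $B=10D(2)$ and $\eps_0=1/(20B)$. For $0<r\le\eps_0$, take $x=B/r$. By (\ref{inside}), $\ex\,x^{e(A)}\le\exp(BMr^{k-1})\le\rme^{s/20}$. Since $N\le L/2$, for large $N$ we also have
\[\sum_{\deg A=s}x^{-|A|}\le2^{-s}\prod_i\left(1+\frac{2^{\delta_i}}{x}\right)\le2^{-s}\exp\left(\frac{ND_N(2)r}{B}\right)\le2^{-s}\rme^{s/10}.\]
Thus $\ex\sum_{\deg A=s}x^{e(A)-|A|}\le\rme^{-s/2}$. Moreover, $1<x\le q$ when $s\ge BL/q$. Suppose that $s_0\ge BL/q$ and $s_0\to\infty$. Markov's inequality and Observation~\ref{obs} then show that the sum of $R_s$ over $s_0\le s\le\eps_0L$ tends to 0 in probability.

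If $\mu\to\infty$, take $s_0=BL/q$. Every $s<s_0$ has $|Y|\le2B$. Since $q\to\infty$, Lemma~\ref{central} completes the proof.

If $\mu=O(1)$, then $q=\Omega(N)$, and we take $s_0=N^{1/4}$. A set $A$ with $\deg A<s_0$ and $e(A)=0$ has
\[\prod_ew_{j(e,A)}\le(1+1/q)^{s_0}(1+1/q^2)^M=1+o(1).\]
So these sets contribute at most $1+o(1)$ in total. For the sets with $\deg A<s_0$ and $e(A)\ge1$, take $x=\min(q,N)$. By (\ref{inside}), the expected sum of $x^{e(A)-|A|}$ over these sets is at most
\[(1+1/x)^N\left((1+x(s_0/L)^k)^M-1\right)=O(N^{-1/4}).\]
By Observation~\ref{obs}, their contribution tends to 0 in probability.
\end{proof}

\section{Conclusion}

For scrambled uniquely extendible constraints, satisfiability is a.a.s.\ decided by counting the clauses and variables of the 2-core, whatever the domain size and whichever constraints are used. The answer can thus be predicted in linear time, although the prediction supplies neither a solution nor a refutation.

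Scrambling enters the proof only through Lemma~\ref{pair}. Some hypothesis is needed, since constraints that all permit the same constant tuple are satisfiable at every density. Gao and Morrison~\cite{gm1} conjecture that $c_k^*$ is also the threshold for certain unscrambled families, such as equations over a non-abelian group. Lemma~\ref{pair} fails for those families, and our argument does not settle their conjectures.

\appendix

\section{The Proofs of the Exponential Bounds}

Here we prove Lemma~\ref{stop}(b) and Lemma~\ref{middle}. Define
\[\Theta=(D(a)+xD(b))\,\frac{K(az/b)}{(a+az)^k}.\]
The right side of (\ref{E2}) is $\Theta^N\rme^{o(N)}$, uniformly when $a$ and $b$ range over a compact subset of $(0,2]$, and $x$ and $z$ over a compact subset of $(0,\infty)$. In each case below the parameters vary continuously, and the lemmas concern compact ranges of $r$. So it suffices to prove a strict inequality at each point.

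\subsection{The degree distribution}

\begin{lemma}\label{Dfacts}
(a) $D(u)\le\rme^{k(u-1)}$ for $u>0$, and $\Var X\le k$.

(b) $\pi_2<\frac12$.

(c) If $k\ge4$, then $D(\frac23)\le\frac1k$.

(d) If $k=3$, then $D(\frac23)\le\frac{13}{40}$, and $D(1+h)\le1+3h+5h^2$ for $0\le h\le\frac25$. In particular, $D(\frac75)\le3$.
\end{lemma}

\begin{proof}
We have $g'(t)^2-g(t)g''(t)=1-(1-t)\rme^t\ge0$, so $\ln D$ is concave. Its tangent at 1 gives the first part of (a), and $D''(1)\le k^2$ gives the second.

Direct evaluation gives
\begin{gather*}
g(2.14)>5.359,\qquad 5.434<g(2.15)<5.435,\qquad g(3.5)>28.6,\\
g(4.28/3)<1.739,\qquad g(3.01)<16.28,\qquad g(7/3)<7 .
\end{gather*}
The first line shows that $2.14<\lambda<2.15$ for $k=3$, and that $\lambda>3.5$ for $k\ge4$. By stochastic monotonicity, $\pi_2$ and $D(\frac23)$ decrease with $\lambda$, while $D(\frac75)$ increases. Hence $\pi_2\le2.14^2/(2\cdot5.359)<\frac12$.

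For $k=4$ we have $D(\frac23)\le7/28.6<\frac14$. For $k\ge5$, (a) gives $D(\frac23)\le\rme^{-k/3}\le\frac1k$.

For $k=3$ we have $D(\frac23)\le1.739/5.359<\frac{13}{40}$ and $D(\frac75)\le16.28/5.434<3$. Finally, $(D(1+h)-1-3h)/h^2$ is a power series with nonnegative coefficients, and it is at most 5 at $h=\frac25$.
\end{proof}

\subsection{Proof of Lemma~\ref{stop}(b)}

Here $x=x(z)$, and $K$ is given by (\ref{Kx}). In Cases 1 and 3 we take $a=1$, $b=\frac23$ and $v=3z/2$. Then $x=kv$, and
\begin{equation}\label{theta1}
\Theta=\left(1+kD(\tfrac23)v\right)\frac{(1+v)^k-1}{kv}\left(1+\frac{2v}3\right)^{-k}.
\end{equation}

\medskip\noindent{\em Case 1: $k=3$ and $0<z\le\frac{14}{15}$.}
Here $0<v\le\frac75$, and
\[\left(1+\frac{2v}3\right)^3-\left(1+\frac{39v}{40}\right)\left(1+v+\frac{v^2}3\right)=\frac v{40}\left(1+v-\frac{31}{27}v^2\right)>0 .\]
So $\Theta<1$ by Lemma~\ref{Dfacts}(d).

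\medskip\noindent{\em Case 2: $k=3$ and $z\ge\frac{14}{15}$.}
Take $a=\frac75$ and $b=1$. Since $D(a)\le3$, the denominator of $\Theta$ exceeds its numerator by at least
\[2.744(1+z)^3-(3+4.5z)\left(1+\frac{5.88z+2.744z^2}{4.5}\right)=\frac{196}{375}z^2-0.188z-0.256 .\]
This is positive at $z=\frac{14}{15}$ and increasing from there on.

\medskip\noindent{\em Case 3: $k\ge4$ and $0<z\le\frac2k$.}
Here $0<v\le\frac3k$. By (\ref{theta1}) and Lemma~\ref{Dfacts}(c), it suffices to prove that
\begin{align*}
P(v)&=\left(1+\frac{2v}3\right)^k-(1+v)\frac{(1+v)^k-1}{kv}\\
&=\sum_{j=1}^k\binom kj\frac{v^j}{j+1}\left[(j+1)\left(\frac23\right)^j-\frac{k+1}k\right]
\end{align*}
is positive. The expression in square brackets is nonincreasing in $j\ge1$. Hence $P(v)/v^{j_0}$ is nonincreasing in $v$, where $j_0$ is the last index at which that expression is positive. So we only need $P(3/k)>0$, that is,
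\[Q_k:=\left(1+\frac3k\right)\frac{(1+3/k)^k-1}{(1+2/k)^k}<3 .\]
We have $Q_4<2.90$, $Q_5<2.83$ and $Q_6<2.78$. For $k\ge7$,
\begin{align*}
Q_k&=\frac{(k+2)^2}{k(k+3)}\left(1+\frac1{k+2}\right)^{k+2}\left(1-\left(1+\frac3k\right)^{-k}\right)\\
&\le\frac{81}{70}\,\rme\,(1-\rme^{-3})<2.99 .
\end{align*}

\medskip\noindent{\em Case 4: $k\ge4$ and $z\ge\frac2k$.}
By (\ref{xdef}), $x\le1+kz$, so $K(z)\le(1+z)^k/x$. Apply (\ref{E1}) with $v=z$. For any fixed $a\in[1,2]$ we get
\[\ex S_s(x)\le\kappa_sx^{\Delta}\sum_{\deg A=s}x^{-|A|}\le\kappa_sx^\Delta a^{-s}\prod_i\left(1+\frac{a^{\delta_i}}x\right)=\rme^{(\rho+o(1))N},\]
where $\rho=\ex\ln(1+a^X/x)-kr\ln a$. We choose $a$ so that $\rho<0$.

If $r\le\frac14$, then $x=(4-3r)/r\ge13/(4r)$. Take $a=1+1/k$. By Lemma~\ref{Dfacts}(a),
\[\rho\le\frac{\rme}{x}-kr\ln\left(1+\frac1k\right)\le r\left(\frac{4\rme}{13}-4\ln\frac54\right)<-0.05r .\]

If $r\ge\frac14$, take $a=4^{1/k}$. The function $t\mapsto\ln(1+\rme^t/x)$ has second derivative at most $\frac14$. The variable $X\ln a$ has mean $\ln4$ and variance at most $(\ln4)^2/4$. So
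\[\rho\le\ln\left(1+\frac4x\right)-r\ln4+\frac{(\ln4)^2}{32}.\]
For $\frac14\le r\le\frac23$ we have $1+4/x=(4+r)/(4-3r)$. The right side is then convex in $r$, and it is less than $-0.01$ at both endpoints. For $r\ge\frac23$ we have $x=3$, and the right side is decreasing in $r$. \qed

\subsection{Proof of Lemma~\ref{middle}}

By Lemma~\ref{Dfacts}(a), $\sum_i\delta_i^2\le(k^2+k+o(1))N$. Since $s-\mu=Lqy/d$, Hoeffding's inequality and (\ref{E3}) give
\begin{equation}\label{hoef}
\ex R_s\le\left[(1+qy^k)\exp\left(-\frac{2k}{k+1}\cdot\frac{q^2}{d^2}\,y^2\right)\right]^N\rme^{o(N)} .
\end{equation}
Recall that $y\ge-1/q$, and that the lemma keeps $y$ away from 0. For $k\ge4$, set $\beta=8q^2/(5d^2)$. Since $\rme^t\ge1+t+t^2/2$ for $t\ge0$, it is then enough to prove that
\begin{equation}\label{need}
q|y|^{k-2}<\beta+\tfrac12\beta^2y^2 .
\end{equation}

\medskip\noindent{\em Case 1: $k\ge4$ and $q\ge3$.}
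The condition $x(z)>q$ means that $z>(q-1)/4$. So $|y|\le(3q+1)/(q(q+3))$. If $q\ge4$, then
\[q|y|^{k-2}\le\frac{(3q+1)^2}{q(q+3)^2}=1-\frac{(q-1)^3}{q(q+3)^2}<1<\beta .\]
If $q=3$, then $\beta=0.9$ and $|y|\le\frac59$, so $(q-\frac12\beta^2)y^2<0.81<\beta$. In both cases (\ref{need}) holds.

\medskip\noindent{\em Case 2: $k\ge4$ and $q=2$.}
Now $\beta=\frac{32}{45}>0.71$ and $z>4/(3k)$, so $|y|\le(3k-2)/(3k+4)$. If $k=4$, then $(2-\frac12\beta^2)y^2<0.69$. If $k\ge5$, we use the inequality $\ln t\le-2(1-t)/(1+t)$ for $0<t\le1$, and get
\[2|y|^{k-2}\le2\exp\left(-\frac{6(k-2)}{3k+1}\right)\le2\rme^{-9/8}<0.65 .\]
Again (\ref{need}) holds.

\medskip\noindent{\em Case 3: $k=3$ and $y<0$.}
Here $1+qy^3\le1$, so (\ref{hoef}) suffices.

\medskip\noindent{\em Case 4: $k=3$ and $y>0$.}
The range to be covered is $2q/9\le z<q$. Let $U_1=\frac{17}{20}$ if $q=2$, and $U_1=9q/(4q+12)$ if $q\ge3$. For $0<t\le1$, set
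\[h=\frac{2t}5,\qquad U=U_1t,\qquad z=\frac{q-U}{(1+h)(1+U)} .\]
As $t\to0$, we have $z\to q$. At $t=1$ we have $z\le2q/9$, because $U_1\ge31q/(14q+45)$. So every $z$ in the range arises from some $t$, and $t$ is bounded away from 0 when $Y\ge\eps$.

Apply (\ref{E2}) with $u_j=w_j$, $x=q$, $a=1+h$ and $b=1$. This gives $\ex R_s\le(\Theta/d)^N\rme^{o(N)}$. We have
\[K(az)=\left(\frac d{1+U}\right)^3\left(1+\frac{U^3}{q^2}\right),\qquad a+az=\frac d{1+U}\left(1+\frac{h(1+U)}d\right).\]
By Lemma~\ref{Dfacts}(d), $\Theta<d$ will follow if
\[J:=\left(1+\frac{h(1+U)}d\right)^3-\left(1+\frac{3h+5h^2}d\right)\left(1+\frac{U^3}{q^2}\right)\]
is positive. We expand, and use $(1+U)^2\ge4U$, $3h+5h^2\le2$ and $U_1>\frac23$:
\begin{align*}
dJ&\ge3hU-5h^2+\frac{12h^2U}d+\frac{h^3}{d^2}-\frac{(q+3)U^3}{q^2}\\
&\ge t^3\left[1.2U_1-0.8+\frac{1.92U_1}d+\frac{0.064}{d^2}-\frac{(q+3)U_1^3}{q^2}\right].
\end{align*}
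For $q=2$, the bracket exceeds $0.22+0.544+0.007-0.768>0$. For $q=3$, it exceeds $0.55+0.54-0.95>0$. For $q\ge4$ we have $U_1\ge\frac97$ and $(q+3)U_1^2/q^2=81/(16(q+3))$. So the bracket is at least
\[U_1\left(1.2-0.8\cdot\frac79-\frac{81/16-1.92}{7}\right)>0.12\,U_1 .\]
Thus $J>0$ in every case. \qed

\begin{thebibliography}{99}

\bibitem{am} D.~Achlioptas and M.~Molloy. The solution space geometry of random linear equations. {\em Random Structures Algorithms} 46 (2015). arXiv:1107.5550.

\bibitem{acgm} P.~Ayre, A.~Coja-Oghlan, P.~Gao and N.~M\"uller. The satisfiability threshold for random linear equations. {\em Combinatorica} 40 (2020). arXiv:1710.07497.

\bibitem{cw} J.~Cain and N.~Wormald. Encores on cores. {\em Electron.\ J.\ Combin.} 13 (2006).

\bibitem{car} G.~Carenini. A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture. ECCC Report TR26-229 (2026).

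\bibitem{con} H.~Connamacher. {\em Threshold Phenomena in Random Constraint Satisfaction Problems}. Ph.D.\ thesis, University of Toronto, 2008.

\bibitem{cm} H.~Connamacher and M.~Molloy. The satisfiability threshold for a seemingly intractable random constraint satisfaction problem. {\em SIAM J.\ Discrete Math.} 26 (2012). arXiv:1202.0042.

\bibitem{di} C.~Di, D.~Proietti, I.~E.~Telatar, T.~Richardson and R.~Urbanke. Finite-length analysis of low-density parity-check codes on the binary erasure channel. {\em IEEE Trans.\ Inform.\ Theory} 48 (2002).

\bibitem{dgmm} M.~Dietzfelbinger, A.~Goerdt, M.~Mitzenmacher, A.~Montanari, R.~Pagh and M.~Rink. Tight thresholds for cuckoo hashing via XORSAT. In {\em Proc.\ ICALP 2010}.

\bibitem{dss} J.~Ding, A.~Sly and N.~Sun. Proof of the satisfiability conjecture for large $k$. {\em Ann.\ of Math.} 196 (2022).

\bibitem{dm} O.~Dubois and J.~Mandler. The 3-XORSAT threshold. In {\em Proc.\ FOCS 2002}.

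\bibitem{gal} R.~G.~Gallager. {\em Low-Density Parity-Check Codes}. MIT Press, 1963.

\bibitem{gm1} P.~Gao and T.~Morrison. The satisfiability threshold and solution space of random uniquely extendable constraint satisfaction problems. arXiv:2512.13819 (2025).

\bibitem{gm2} P.~Gao and T.~Morrison. The satisfiability threshold of random linear equations over finite commutative rings. arXiv:2609.23282 (2026).

\bibitem{gf} A.~Goerdt and L.~Falke. Satisfiability thresholds beyond $k$-XORSAT. In {\em Proc.\ CSR 2012}. arXiv:1112.2118.

\bibitem{mol} M.~Molloy. Cores in random hypergraphs and Boolean formulas. {\em Random Structures Algorithms} 27 (2005).

\bibitem{ps} B.~Pittel and G.~B.~Sorkin. The satisfiability threshold for $k$-XORSAT. {\em Combin.\ Probab.\ Comput.} 25 (2016). arXiv:1212.1905, whose theorem numbering we use.

\end{thebibliography}

\end{document}
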